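\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\dez}{\mathsf{dez}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\DES}{\mathrm{DES}}
\newcommand{\DEZ}{\mathrm{DEZ}}
\newcommand{\EXC}{\mathrm{EXC}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\pf}{\operatorname{pf}}

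\begin{document}

\title[$k$-arrangements and weighted descents]{$k$-arrangements, weighted descents and separable orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-arrangement can be written as a word in derangement form or in permutation form. Fu, Han and Lin proved that the descent sets of these two words are equidistributed, and that their descent numbers have a symmetric joint distribution. We unify the two results: for every set $S$ of positions, the numbers of descents in $S$ are jointly symmetric, with the derangement part prescribed. More generally, we determine all weightings of the positions for which this symmetry holds. We show that it extends to two arbitrary ways of ranking the colored fixed points exactly when they differ by a separable permutation. The descent sets themselves are not jointly symmetric, but they become so after a reflection determined by the excedance set.
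\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Blitvi\'c and Steingr\'imsson~\cite{bs} attached two words to a permutation with colored fixed points, and conjectured that their descent numbers have the same distribution. Fu, Han and Lin~\cite{fhl} proved two different refinements of this conjecture. Our aim is to find a common generalization of their theorems and to determine how far it goes.

Write $[n]=\{1,\dots,n\}$ and $\bar i=-i$, and let $n,k\ge1$. A \emph{$k$-arrangement} of $[n]$ is a pair $\fa=(\pi,\phi)$, where $\pi\in\Sym_n$ and $\phi$ assigns one of the \emph{colors} $\bar1,\dots,\bar k$ to each fixed point of $\pi$. The \emph{derangement form} $\df(\fa)$ is obtained from the word $\pi(1)\cdots\pi(n)$ by replacing every fixed point with its color, and then renumbering the positive letters $1,2,\dots$ in increasing order. The \emph{permutation form} $\pf(\fa)$ is obtained in the same way, except that the fixed points of color $\bar k$ are not replaced. The positive letters of $\df(\fa)$ form a derangement $\Der(\fa)$, possibly empty, called the \emph{derangement part}.

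A \emph{descent} of a word $w$ is a position $i$ with $w_i>w_{i+1}$. We denote the descent sets of $\pf(\fa)$ and $\df(\fa)$ by $\DES(\fa)$ and $\DEZ(\fa)$, and their sizes by $\des(\fa)$ and $\dez(\fa)$. We also put $\EXC(\fa)=\{i:\pi(i)>i\}$. For $\bm=(m_1,\dots,m_k)$, let $\A_n^k(\bm)$ be the set of $k$-arrangements of $[n]$ with $m_i$ fixed points of color $\bar i$ for each $i$. A \emph{class} is a nonempty set of the form
$$
\A_n^k(\bm,\sigma):=\{\fa\in\A_n^k(\bm):\Der(\fa)=\sigma\}.
$$
The two theorems of \cite{fhl} can be stated as follows. For $k=1$, the first is due to Foata and Han~\cite{fh}.

\begin{theorem}[{\cite[Thm.~1.1]{fhl}}]\label{thm:old1}
If $\bm'$ is a rearrangement of $\bm$, there is a bijection $\A_n^k(\bm,\sigma)\to\A_n^k(\bm',\sigma)$ that transforms $\DEZ$ into $\DES$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2]{fhl}}]\label{thm:old2}
If moreover $m_k'=m_k$, there is a bijection $\A_n^k(\bm,\sigma)\to\A_n^k(\bm',\sigma)$ that transforms $(\des,\dez)$ into $(\dez,\des)$.
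\end{theorem}

Recently Adin, Elizalde, Gessel and Roichman~\cite{aegr} extended the case $k=1$ of Theorem~\ref{thm:old1} from fixed points to arbitrary cycles, and Zeng~\cite{zeng} tracked descents, major index and inversions under the insertion of fixed points into colored permutations. These results concern one descent set at a time. We know of no earlier improvement of Theorem~\ref{thm:old2}.

Theorem~\ref{thm:old1} sees the positions of the descents but not the joint distribution, and Theorem~\ref{thm:old2} does the opposite. To see both, take weights $\bc=(c_1,\dots,c_{n-1})$ in an abelian group $G$ and put
$$
\des_\bc(\fa):=\sum_{i\in\DES(\fa)}c_i,\qquad \dez_\bc(\fa):=\sum_{i\in\DEZ(\fa)}c_i .
$$
The descent number, the major index and the descent set itself are all of this kind. Call $\bc$ \emph{admissible} if $c_i=c_{i+1}$ whenever both are nonzero. Our main result is the following classification.

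\begin{theorem}\label{thm:main}
For $n,k\ge1$ and $\bc\in G^{n-1}$, the following are equivalent.
\begin{enumerate}
\item[(a)] Either $\bc$ is admissible, or $k=1$ and $(0,c_2,\dots,c_{n-1})$ is admissible.
\item[(b)] Every class $\A_n^k(\bm,\sigma)$ carries an involution $\Psi_\bc$ such that
$$
(\des_\bc,\dez_\bc,\EXC)\,\fa=(\dez_\bc,\des_\bc,\EXC)\,\Psi_\bc(\fa).
$$
\item[(c)] The pair $(\des_\bc,\dez_\bc)$ has a symmetric distribution on every class $\A_n^k(\bm,\sigma)$.
\end{enumerate}
\end{theorem}

The involution is explicit. Every sequence of zeros and ones in $\Z$ is admissible, so the theorem applies to $\des_S:=|\DES\cap S|$ and $\dez_S:=|\DEZ\cap S|$ for every set $S$. In this case we can say more.

\begin{theorem}\label{thm:S}
Let $S\subseteq[n-1]$, let $\A_n^k(\bm,\sigma)$ be a class, and let $\bm'$ be a rearrangement of $\bm$.
\begin{enumerate}
\item If $m'_k=m_k$, there is a bijection $\A_n^k(\bm,\sigma)\to\A_n^k(\bm',\sigma)$ that transforms $(\des_S,\dez_S)$ into $(\dez_S,\des_S)$.
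\item The polynomial $\sum_{\fa\in\A_n^k(\bm,\sigma)}x^{\des_S(\fa)}y^{\dez_S(\fa)}$ is a sum of terms $(xy)^s(x+y)^r$.
\item If $m_k'\ne m_k$, $\sigma$ is nonempty and $S=[n-1]$, then no bijection as in \textup{(1)} exists.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:old2} is the case $S=[n-1]$ of part (1), and part (3) shows that its hypothesis on $\bm'$ is necessary. Counting the arrangements with $\des_S=0$, for all $S$, gives Theorem~\ref{thm:old1} for $\bm'=\bm$; see Corollary~\ref{cor:set} for general $\bm'$.

We next ask what is special about the two words. Give the position $i$ the \emph{label} $\ell_i=\phi(i)$ if $\pi(i)=i$, the label $\ell_i=E$ if $\pi(i)>i$, and the label $\ell_i=N$ if $\pi(i)<i$. A \emph{form} is a total order $f$ on the labels $\bar1,\dots,\bar k,N,E$ in which $N<E$. Put
$$
\DES^f(\fa):=\{i:\ \ell_i>_f\ell_{i+1},\text{ or }\ell_i=\ell_{i+1}\text{ and }\pi(i)>\pi(i+1)\},
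$$
and define $\des^f$ and $\des^f_\bc$ accordingly. By Observation~\ref{obs:forms} below, $\DES$ and $\DEZ$ come from the forms
\begin{equation}\label{eq:forms}
\overline{k-1}<\dots<\bar1<N<\bar k<E\qquad\text{and}\qquad\bar k<\overline{k-1}<\dots<\bar1<N<E .
\end{equation}
A pair of total orders on a finite set is \emph{separable} if, when the elements are numbered in the first order and listed in the second, the resulting permutation avoids the patterns $2413$ and $3142$.

\begin{theorem}\label{thm:sep}
For two forms $f$ and $g$, the following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(f,g)$ is separable.
\item[(b)] For all $n$ and all admissible $\bc$, every class carries an involution that exchanges $\des^f_\bc$ and $\des^g_\bc$.
\item[(c)] The pair $(\des^f,\des^g)$ has a symmetric distribution on every class with $n\le6$.
\end{enumerate}
\end{theorem}

The most optimistic common generalization of Theorems~\ref{thm:old1} and~\ref{thm:old2} would be the symmetry of $(\DES,\DEZ)$. By Theorem~\ref{thm:main} this is false for $n\geq4$. For $n\ge5$ it is false even on the whole of $\Sym_n$ (Remark~\ref{rem:maj}). It becomes true after a reflection. For $X\subseteq[n]$, let $\mu_X$ be the involution of $[n-1]$ that sends $i$ to $p+q-1-i$ if $p\le i<q$ for a maximal interval $[p,q]$ of $[n]\setminus X$, and fixes all other $i$.

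\begin{theorem}\label{thm:mirror}
There is an involution $\fa\mapsto\fb$ of $\A_n^k(\bm)$ that preserves the cycle type of $\pi$ and the set $X=\EXC(\fa)$, and satisfies
$$
\DES(\fb)=\mu_X(\DEZ(\fa)),\qquad\DEZ(\fb)=\mu_X(\DES(\fa)).
$$
\end{theorem}

Section~\ref{sec:inv} constructs the involution $\Psi_\bc$, for all separable pairs of forms at once. Section~\ref{sec:nec} proves the converse statements, which completes Theorems~\ref{thm:main}, \ref{thm:S} and~\ref{thm:sep}. Theorem~\ref{thm:mirror} is proved in Section~\ref{sec:mirror}.

\section{Construction of the involution \texorpdfstring{$\Psi_\bc$}{Psi-c}}\label{sec:inv}

We first work with words over a finite alphabet carrying two total orders $<_1$ and $<_2$. Let $\des_1$ and $\des_2$ be the two descent numbers. An \emph{inversion} is a pair of letters on which the orders disagree. We write $u\sim v$ if the word $v$ is a rearrangement of $u$, and $u$ and $v$ have the same subword on every pair of letters that is not an inversion. This equivalence relation is compatible with concatenation.

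A \emph{cube} is a set of distinct words $w_\varepsilon$, indexed by $\varepsilon\in\{0,1\}^r$ for some $r\ge0$, such that for some $s\ge 0$
$$
\des_1(w_\varepsilon)=s+|\varepsilon|,\qquad\des_2(w_\varepsilon)=s+r-|\varepsilon|,
$$
where $|\varepsilon|$ is the number of ones in $\varepsilon$. Complementing all coordinates of $\varepsilon$ gives an involution of the cube, its \emph{antipode}, which exchanges $\des_1$ and $\des_2$.

Decompositions into cubes go back to Foata and Strehl~\cite{fs}. The move in the next proof is adapted from the map $\Psi_k$ of~\cite{fhl}, which carries letters $\bar k$ from one end of a block of non-excedances to the other. Elizalde~\cite{el} gives an involution of a similar kind, exchanging ascents and descents up to a shift, on rectangular tableaux.

\begin{lemma}\label{lem:cubes}
If $(<_1,<_2)$ is separable, then the set of nonempty words can be partitioned into cubes, each consisting of equivalent words.
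\end{lemma}

\begin{proof}
We use induction on the size of the alphabet. For one letter, every word is a cube by itself. Otherwise, by the standard description of separable permutations~\cite{bbl}, the alphabet splits into nonempty sets $B$ and $C$ with $B<_1C$ and either $B<_2C$ or $C<_2B$. The orders restrict to separable pairs on $B$ and on $C$.

Write a word as $w=u_1\cdots u_h$, where the $u_i$ are its maximal factors over $B$ or over $C$. Let $Q(u_i)$ be the cube that contains $u_i$, given by induction. We call the $h-1$ positions between the factors \emph{junctions}.

Suppose first that $B<_2C$ or that $h$ is odd. Let $Q(w)$ be the set of concatenations $Q(u_1)\cdots Q(u_h)$. If $B<_2C$, the same junctions are descents for both orders. If $C<_2B$ and $h$ is odd, exactly $(h-1)/2$ junctions are descents for each order. In both cases $Q(w)$ is a cube, whose coordinates are those of all the $Q(u_i)$.

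Suppose now that $C<_2B$ and $h$ is even. Put
$$
Q(w)=Q(u_1)Q(u_2)\cdots Q(u_{h-1})Q(u_h)\ \cup\ Q(u_2)Q(u_1)\cdots Q(u_h)Q(u_{h-1}).
$$
The words in one of these two sets begin with a letter of $C$, and their junctions contribute $(h/2,\,h/2-1)$ to $(\des_1,\des_2)$. The words in the other begin with a letter of $B$, and their junctions contribute $(h/2-1,\,h/2)$. Thus $Q(w)$ is a cube with one additional coordinate. Interchanging $u_{2j-1}$ and $u_{2j}$ gives an equivalent word, since each letter of $B$ forms an inversion with each letter of $C$.

In all cases the words of $Q(w)$ are equivalent to $w$, and $Q(w')=Q(w)$ for $w'\in Q(w)$. Hence these cubes form a partition.
\end{proof}

We now translate $k$-arrangements into this setting.

\begin{Observation}\label{obs:forms}
The statistics $\DES$ and $\DEZ$ are the descent sets of the first and the second form in~\eqref{eq:forms}, and these two forms are a separable pair.
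\end{Observation}

Indeed, suppose that $\pi(i)-i$ and $\pi(i+1)-(i+1)$ have different signs in $\{-,0,+\}$. Then $\pi(i)>\pi(i+1)$ exactly when the first sign is the larger. Since negative letters are smaller than positive ones, this gives the first claim. All inversions between the two forms involve $\bar k$, whereas the inversions of $2413$, and those of $3142$, have no entry in common. This gives the second.

Fix a class $\A_n^k(\bm,\sigma)$ with $\sigma\in\Sym_d$. The map $\df$ identifies it with the set of words over $\{\bar1,\dots,\bar k\}\cup[d]$ that have $m_i$ letters $\bar i$ and positive subword $\sigma$. The position of the letter $\sigma(j)$ has label $E$ if $\sigma(j)>j$ and label $N$ otherwise, wherever the fixed points are (cf.~\cite[Obs.~2.4]{fhl}). So we may speak of the label of a letter, and of $E$-letters and $N$-letters. Given a form $f$, order the alphabet first by label, according to $f$, and then by value. Then $\DES^f(\fa)$ is the descent set of $\df(\fa)$ for this order.

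Two forms $f$ and $g$ thus give two orders on the alphabet. They agree on $[d]$, so the class is a union of equivalence classes of $\sim$. The letters with a given label are consecutive in both orders and have no inversion among them. It follows that an occurrence of $2413$ or $3142$ has four different labels. Hence the two orders are a separable pair if $(f,g)$ is.

\begin{lemma}\label{lem:psi}
Let $(f,g)$ be separable and let $\bc$ be admissible. Every class carries an involution $\Psi_\bc$ that exchanges $\des_\bc^f$ and $\des_\bc^g$ and satisfies $\df(\Psi_\bc(\fa))\sim\df(\fa)$. If $\bc$ is the indicator sequence of a set, the generating polynomial of $(\des_\bc^f,\des_\bc^g)$ on the class is a sum of terms $(xy)^s(x+y)^r$.
\end{lemma}

\begin{proof}
Cut $\df(\fa)$ after every position $i$ with $c_i=0$, obtaining $\df(\fa)=v_1\cdots v_h$. By admissibility, all positions between two letters of $v_j$ have the same weight $a_j$. (Take $a_j=0$ if $v_j$ is a single letter.) Therefore
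$$
\des_\bc^f(\fa)=\sum_j\des_1(v_j)\,a_j,\qquad\des_\bc^g(\fa)=\sum_j\des_2(v_j)\,a_j .
$$
Let $\Psi_\bc$ replace each $v_j$ by its antipode in the cube $Q(v_j)$ of Lemma~\ref{lem:cubes}. The new word is equivalent to the old one, so it lies in the same class. The cuts depend only on $\bc$, so $\Psi_\bc$ is an involution, and it exchanges the two sums.

The class is partitioned into the sets $Q(v_1)\cdots Q(v_h)$. If $\bc$ is an indicator sequence, each of them contributes a product of terms $(xy)^s(x+y)^r$.
\end{proof}

\begin{proof}[\bf Proof of (a)$\Rightarrow$(b) in Theorem~\ref{thm:main}]
For admissible $\bc$, apply Lemma~\ref{lem:psi} to the forms~\eqref{eq:forms}. An $E$-letter belongs to no inversion, so it has the same position in equivalent words. In particular $\Psi_\bc$ preserves $\EXC$.

For $k=1$, use the involution attached to $(0,c_2,\dots,c_{n-1})$. If $\df(\fa)$ begins with an $E$-letter that is not immediately followed by a larger $E$-letter, then position $1$ lies in both $\DES(\fa)$ and $\DEZ(\fa)$. Otherwise it lies in neither. The involution moves no $E$-letter, so the weight $c_1$ contributes equally to all four sums concerned.
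\end{proof}

\begin{proof}[\bf Proof of parts (1) and (2) of Theorem~\ref{thm:S}]
Part (2), and part (1) for $\bm'=\bm$, follow from Lemma~\ref{lem:psi}. By \cite[Lemma~2.3]{fhl}, if $\bm'$ is obtained by permuting $m_1,\dots,m_{k-1}$, then some bijection $\A_n^k(\bm)\to\A_n^k(\bm')$ preserves $(\DES,\DEZ,\Der)$. Composing with it gives part (1) in general.
\end{proof}

The next consequence can also be obtained from Stanley's theory of $P$-partitions \cite[Sec.~3.15]{st}. We include it to show that Theorem~\ref{thm:old1} is recovered in full.

\begin{corollary}\label{cor:set}
On each class, the distribution of $\DES^f$ does not depend on the form $f$.
\end{corollary}

\begin{proof}
Any two forms are joined by a chain of forms in which consecutive members have a single inversion. So we may assume that $(f,g)$ is separable. By Lemma~\ref{lem:psi}, for every $S$ there are as many $\fa$ with $\DES^f(\fa)\cap S=\emptyset$ as with $\DES^g(\fa)\cap S=\emptyset$. Now apply inclusion--exclusion.
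\end{proof}

Permuting the colors maps $\A_n^k(\bm,\sigma)$ onto $\A_n^k(\bm',\sigma)$ and turns $\DEZ$ into some $\DES^f$. Theorem~\ref{thm:old1} therefore follows from the corollary.

\begin{example}
Let $k=2$, $S=\{1,2,3,5,6\}$ and $\sigma=4123$, whose only $E$-letter is $4$. The cuts come after positions $4$ and $7$, and the involution exchanges the derangement forms
$$
4\ \bar2\ 1\ \bar1\mid\bar2\ 2\ 3\mid\bar2\qquad\text{and}\qquad4\ 1\ \bar1\ \bar2\mid2\ 3\ \bar2\mid\bar2 .
$$
The first has $\DES=\{1,2,3,5\}$ and $\DEZ=\{1,3,4,7\}$. The second has $\DES=\{1,2,4\}$ and $\DEZ=\{1,2,3,6\}$. So $(\des_S,\dez_S)$ changes from $(4,2)$ to $(2,4)$.
\end{example}

\section{Necessity of the hypotheses}\label{sec:nec}

\subsection{The weights}
The implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:main} is clear, so one implication remains.

\begin{proof}[\bf Proof of (c)$\Rightarrow$(a) in Theorem~\ref{thm:main}]
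We compute in the group ring of $G\times G$, writing $x^ay^b$ for the element $(a,b)$. Let $*$ be the automorphism that exchanges $x$ and $y$. Put $x_j=x^{c_j}$ and $y_j=y^{c_j}$, and for $i,j\in[n-2]$ define
$$
P_i=x_i+\sum_{l=i+1}^{n-1}y_{l-1}x_l+y_{n-1},\qquad
\Delta_j=(y_j-1)(x_{j+1}-1)-(x_j-1)(y_{j+1}-1).
$$
Since $\Delta_j=(y_jx_{j+1}-x_jy_{j+1})+(x_j-y_j)-(x_{j+1}-y_{j+1})$, we have
\begin{equation}\label{eq:tele}
P_i-P_i^*=\Delta_i+\dots+\Delta_{n-2}.
\end{equation}

Let $2\le i\le n-2$, and consider the class with $\bm=(0,\dots,0,1)$ and
$$
\sigma=(n-i+1)\cdots(n-1)\ 1\ 2\cdots(n-i).
$$
The first $i-1$ letters of $\sigma$ are $E$-letters and the others are $N$-letters. Let $l$ be the position of the letter $\bar k$. If $l<i$, then $\DES=\DEZ$. If $l\ge i$, then $\DES=\{i-1,l\}\setminus\{n\}$ and $\DEZ=\{i-1,l-1\}$. So the sum of $x^{\des_\bc}y^{\dez_\bc}$ over the class is $x_{i-1}y_{i-1}P_i$ plus a $*$-invariant element. As $x_{i-1}y_{i-1}$ is a $*$-invariant unit, (c) gives $P_i=P_i^*$. If $k\ge2$, the class with empty $\sigma$ and $\bm=(n-1,0,\dots,0,1)$ has sum $P_1$, so $P_1=P_1^*$ as well.

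By~\eqref{eq:tele}, $\Delta_j=0$ for all $j\ge2$, and also for $j=1$ if $k\ge2$. But if $c_j$ and $c_{j+1}$ are nonzero and distinct, then $y_jx_{j+1}$ has coefficient $1$ in $\Delta_j$. This proves (a).
\end{proof}

\begin{remark}\label{rem:maj}
Forgetting the derangement part does not restore the symmetry of the descent sets, or even that of the major indices. Let $k=1$, $n\ge5$ and $c_i=i$. The permutations with $(\des_\bc,\dez_\bc)=(2,5)$ are $13245\cdots n$ and $23145\cdots n$. Those with $(\des_\bc,\dez_\bc)=(5,2)$ consist of $a\,n\,3$, with $a\in[n-1]\setminus\{3\}$, followed by the other letters in increasing order. There are $n-2>2$ of them.
\end{remark}

\subsection{The multiplicities}
Part (3) of Theorem~\ref{thm:S} follows from a second moment.

\begin{lemma}\label{lem:var}
Let $\sigma\in\Sym_d$ be a nonempty derangement with $e$ $E$-letters and $b$ maximal runs of $N$-letters. Put $r=m_k$. The mean of $(\des-\dez)^2$ on the class $\A_n^k(\bm,\sigma)$ is
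$$
\frac{2r\bigl(bd+(e+1)(n-d-r)\bigr)}{n(n-1)} .
$$
\end{lemma}

\begin{proof}
Choose $\fa$ uniformly in the class and delete the letters $\bar k$ from $\df(\fa)$. This leaves a word $w$ of length $M=n-r$, with $M+1$ slots before, between and after its letters. Let $\xi_j$, for $0\le j\le M$, be the indicator that the $j$-th slot contained a letter $\bar k$. Given $w$, the slot sizes form a uniform weak composition of $r$, so the $\xi_j$ are exchangeable.

Let $w$ have $t$ maximal factors without $E$-letters. Let $p_j$ and $q_j$ be the slots just before and just after the $j$-th of these factors. These $2t$ slots are distinct, and~\eqref{eq:forms} gives
$$
\des(\fa)-\dez(\fa)=\sum_{j=1}^t(\xi_{p_j}-\xi_{q_j}).
$$
When we square, the cross terms have mean zero by exchangeability. Each diagonal term has mean $2\Pr(\xi_0=1,\,\xi_M=0)=2rM/(n(n-1))$.

It remains to find the mean of $t$. The word $\sigma$ begins with an $E$-letter and ends with an $N$-letter, so $e-b+1$ of its slots are not adjacent to an $N$-letter. In $w$, each of these is occupied with probability $(M-d)/M$, and $t$ equals $b$ plus the number of occupied ones. Thus $t$ has mean $(bd+(e+1)(M-d))/M$, and the formula follows.
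\end{proof}

\begin{proof}[\bf Proof of part (3) of Theorem~\ref{thm:S}]
Such a bijection would preserve $(\des-\dez)^2$. Put $r=m_k$ and $r'=m_k'$. These are the multiplicities of two different colors in $\bm$, so $r+r'\le n-d$. By Lemma~\ref{lem:var}, the two means differ by
$$
\frac{2(r-r')\bigl(bd+(e+1)(n-d-r-r')\bigr)}{n(n-1)}\ne0 .\qedhere
$$
\end{proof}

\subsection{The forms}
In Theorem~\ref{thm:sep}, the implication (a)$\Rightarrow$(b) is Lemma~\ref{lem:psi}, and (b)$\Rightarrow$(c) is clear.

\begin{proof}[\bf Proof of (c)$\Rightarrow$(a) in Theorem~\ref{thm:sep}]
We use only classes in which $\sigma$ is empty or equal to $21$. Their elements can be viewed as words of labels, in which $E$ and $N$ are either both absent, or occur once each with $E$ before $N$.

For a set $T$ of labels, let $\rho_T$ be the permutation obtained by numbering $T$ in the order $f$ and listing it in the order $g$. Suppose that $|T|\le5$ and that $T$ contains both or neither of $N$ and $E$. Consider the class in which each label of $T$ occurs once. Only the $f$-decreasing word has $\des^f=|T|-1$, and it has $\des^g=|T|-1-\des(\rho_T^{-1})$. Only the $g$-decreasing word has $\des^g=|T|-1$, and it has $\des^f=|T|-1-\des(\rho_T)$. Both words belong to the class, so (c) implies
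\begin{equation}\label{eq:ides}
\des(\rho_T)=\des(\rho_T^{-1}).
\end{equation}
The permutations $2413$ and $3142$ are inverse to each other and violate~\eqref{eq:ides}. Hence every occurrence of one of these patterns contains exactly one of $N$ and $E$.

Suppose that there is such an occurrence. Add the missing one of $N,E$ to it, obtaining a set $T$ of five labels, and put $\rho=\rho_T$. Recall that a permutation is \emph{simple} if no proper factor of length at least two consists of consecutive values. If $\rho$ is not simple, it arises from $2413$ or $3142$ by adding an entry in a corner of the diagram, or by inflating an entry to $12$ or $21$. These operations do not change $\des(\rho)-\des(\rho^{-1})$, which contradicts~\eqref{eq:ides}. So $\rho$ is one of the six simple permutations of length five. Exchanging $f$ and $g$ inverts $\rho$, so we may assume that
$$
\rho\in\{35142,\ 42513,\ 24153,\ 25314\}.
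$$

An entry of $\rho$ whose deletion leaves the pattern $2413$ or $3142$ must be $N$ or $E$. Moreover, $N$ and $E$ do not form an inversion. This excludes $35142$, where $5$ and $2$ can be deleted, and $42513$, where $4$ and $1$ can be deleted. In $24153$ the entries $2$ and $5$ can be deleted, so $(N,E)=(2,5)$. In $25314$ the entry $3$ can be deleted, so $(N,E)=(2,3)$ or $(3,4)$. Calling the three colors $\alpha,\beta,\gamma$, we are left with the following cases.
$$
\begin{array}{c|c|c}
 & f & g\\ \hline
\text{I} & \alpha<N<\beta<\gamma<E & N<\gamma<\alpha<E<\beta\\
\text{II} & \alpha<N<E<\beta<\gamma & N<\gamma<E<\alpha<\beta\\
\text{III} & \alpha<\beta<N<E<\gamma & \beta<\gamma<N<\alpha<E
\end{array}
$$
Reverse both orders and all words, and interchange the names $N$ and $E$. This preserves both descent numbers and the condition that $E$ precedes $N$, and it turns case III into case II after renaming the colors. So it suffices to treat cases I and II.

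Consider the class of words on $\alpha,\alpha,\beta,\gamma,E,N$. It contains a word with $(\des^f,\des^g)=(4,1)$, namely $\gamma\alpha E\beta N\alpha$ in case I and $\gamma E\alpha\beta N\alpha$ in case II. We show that it contains no word with $(\des^f,\des^g)=(1,4)$. A word with $\des^f=1$ has its descent between $E$ and $N$, so it equals
$$
\alpha^i\,u\,E\,\alpha^{2-i}N\,v\quad\text{(case I)}\qquad\text{or}\qquad\alpha^i\,E\,u\,\alpha^{2-i}N\,v\quad\text{(case II)},
$$
where $0\le i\le2$, and $u$ and $v$ are complementary subwords of $\beta\gamma$. We exhibit two of its five positions that are not $g$-descents.
\begin{itemize}
\item If $v$ is nonempty, the first is the position of $N$. If $v$ is empty, it is given by the factor $\gamma E$ in case I and by $E\beta$ in case II.
\item If $i\ne1$, the second is given by the factor $\alpha\alpha$. If $i=1$ and $u=\emptyset,\beta,\gamma,\beta\gamma$, it is given respectively by $\alpha E,\alpha\beta,\gamma E,\alpha\beta$ in case I, and by $E\alpha,E\beta,\gamma\alpha,\gamma\alpha$ in case II.
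\end{itemize}
Thus $\des^g\le3$ for these words, which contradicts (c).
\end{proof}

\section{Joint distribution of \texorpdfstring{$\DES$ and $\DEZ$}{DES and DEZ}}\label{sec:mirror}

A \emph{scheme} is a sequence of pairs $(l_1,t_1),\dots,(l_h,t_h)$, where the $l_j$ are positive integers with sum $n$ and the $t_j$ are labels. It divides $[n]$ into consecutive intervals $I_1,\dots,I_h$ of lengths $l_1,\dots,l_h$. A $k$-arrangement \emph{fits} the scheme if, for every $j$, all positions of $I_j$ have label $t_j$ and $\pi$ is increasing on $I_j$.

We use the following theorem of Gessel and Reutenauer~\cite{gr}. Write a permutation as a product of cycles and replace each element of $I_j$ by the letter $j$. This is a bijection from the permutations that are increasing on every $I_j$ onto the multisets of primitive necklaces having $l_j$ letters $j$ in total, for each $j$. Here a primitive necklace is a circular word with no nontrivial rotational symmetry. The exchange of letters in the next proof is modeled on the proof by Shareshian and Wachs~\cite{sw} that their Eulerian quasisymmetric functions are symmetric.

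\begin{lemma}\label{lem:swap}
The number of $k$-arrangements of a given cycle type that fit a scheme is unchanged when two consecutive pairs, neither of which has label $E$, are interchanged.
\end{lemma}

\begin{proof}
Deleting the fixed points gives a bijection onto the derangements, of the corresponding cycle type, that fit the scheme with its colored pairs removed. This settles the case where one of the two labels is a color. It also lets us assume that all labels are $E$ or $N$, and that we interchange the pairs $j$ and $j+1$, with $t_j=t_{j+1}=N$.

Let $\pi$ be a derangement that is increasing on an interval $[p,q]$. All positions of this interval have label $N$ if and only if $\pi([p,q])\subseteq[1,q]$. They all have label $E$ if and only if $\pi([p,q])\subseteq[p,n]$. So we are counting multisets of primitive necklaces, of prescribed lengths at least two, subject to the following rule: a letter $i$ is followed by a letter $\le i$ if $t_i=N$, and by a letter $\ge i$ if $t_i=E$.

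A necklace that obeys the rule and uses only $j$ and $j+1$ is constant, hence not primitive. So in each of our necklaces the letters $j$ and $j+1$ form maximal factors $(j+1)^aj^b$. Replace every such factor by $(j+1)^bj^a$. The letter preceding the factor compares in the same way with $j$ and with $j+1$, and the letter following it is smaller than $j$. Thus the rule still holds. The operation is an involution that preserves lengths and commutes with rotation, so it preserves primitivity. It exchanges the numbers of letters $j$ and $j+1$, as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mirror}]
Fix $\bm$, the cycle type and the set $X=\EXC$. It suffices to show that $(\DES,\DEZ)$ and $(\mu_X(\DEZ),\mu_X(\DES))$ have the same distribution. The involution is then obtained by matching the corresponding fibers.

Let $Z$ be the set of fixed points of color $\bar k$, and put $L=[n]\setminus(X\cup Z)$. Call $i\in[n-1]$ \emph{free} if $i$ and $i+1$ both lie in $X$ or both lie in $L$. By~\eqref{eq:forms}, the sets $\DES$ and $\DEZ$ contain the same free positions; call this common part $D$. A position $i$ that is not free lies
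\begin{itemize}
\item in both $\DES$ and $\DEZ$, if $i\in X$;
\item only in $\DES$, if $i\in Z$ and $i+1\in L$;
\item only in $\DEZ$, if $i\in L$ and $i+1\in Z$;
\item in neither set otherwise.
\end{itemize}
Let $Z'$ be obtained from $Z$ by reflecting each maximal interval of $[n]\setminus X$. Then $\mu_X$ maps the free positions for $Z$ onto those for $Z'$. It fixes the positions of the first kind and interchanges the second kind with the third. So we must prove, for every $Z$ and every set $T$ of free positions, that there are as many arrangements with this $Z$ and $D=T$ as with $Z'$ and $D=\mu_X(T)$. By inclusion--exclusion we may replace these conditions on $D$ by $D\subseteq T$ and $D\subseteq\mu_X(T)$.

Cut $[n]$ after every position that lies in $T$ or is not free. Each piece is contained in $X$, $Z$ or $L$, and $D\subseteq T$ means that $\df(\fa)$ is weakly increasing on every piece. On a piece in $L$, this says that the labels occur in the order $\overline{k-1},\dots,\bar1,N$, and that $\pi$ is increasing on the positions labeled $N$. Choose how often each label occurs in each such piece, consistently with $\bm$. Each choice determines a scheme, and the first count is the sum, over all choices, of the number of arrangements of the given cycle type that fit it.

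For $Z'$ and $\mu_X(T)$ we obtain pieces of the same lengths and kinds, in reverse order within each maximal interval of $[n]\setminus X$. So the second count is a sum over the same choices. Corresponding schemes differ only by rearranging pairs within stretches that contain no label $E$. By Lemma~\ref{lem:swap}, the two sums agree term by term.
\end{proof}

\begin{example}
For $k=1$ and $n=5$, the permutations with $(\DES,\DEZ)=(\{2,3\},\{2\})$ are $15324$, $25314$ and $45312$. For each of them, $\mu_X$ fixes $2$ and exchanges $3$ with $4$. They correspond to $14235$, $24135$ and $34125$, which have the same cycle types and excedance sets, and satisfy $(\DES,\DEZ)=(\{2\},\{2,4\})$.
\end{example}

\begin{remark}
In Theorem~\ref{thm:mirror} the cycle type cannot be replaced by the derangement part. The derangement $4213$ is alone in its class, and $\mu_{\{1\}}$ does not fix its descent set $\{1,2\}$. Also, unlike $\Psi_\bc$, the involution of Theorem~\ref{thm:mirror} comes from a counting argument. We do not have an explicit description of it.
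\end{remark}

\end{document}
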